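\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\KKK}{{\mathcal K}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Disc}{\operatorname{Disc}}
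\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ddiv}{\operatorname{div}}

\title{Fano contractions and log discrepancies of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the minimal log discrepancy drops by at most $d/2$ under a Fano contraction of relative dimension $d$, provided that the contraction is of complete intersection type, or is a family of hypersurfaces of degree $d+1$ in $\PP^{d+1}$ outside a subset of codimension two of the base. The bound is sharp for every $d$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $f\colon X\to Z$ be a Fano contraction of relative dimension $d\ge 1$, i.~e. $X$ is klt and $-K_X$ is $f$-ample, and let $K_Z$ be $\QQ$-Cartier. We ask how much worse the singularities of $Z$ can be than those of $X$. For Mori conic bundles on threefolds the question arose in Iskovskikh's work on the rationality problem \cite{Isk}. The local structure of these contractions was studied in \cite{Pr}, and later Mori and Prokhorov showed that their bases are Du Val \cite{MP}. In all dimensions Birkar proved that $Z$ is $\delta$-lc if $X$ is $\epsilon$-lc, with an inexplicit $\delta$ \cite{Bi}; the toric case is in \cite{AB}. For $d=1$ the sharp bounds are known. Han, Jiang and Luo proved
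\begin{equation}
\label{main}
\mld(Z\ni z)\ \ge\ \mld(X/Z\ni z)-\frac d2
\end{equation}
when $d=1$ and $\mld(X/Z\ni z)\ge1$, which settled a conjecture of Shokurov \cite[Theorems 1.4, 1.7]{HJL}. Smaller values of $\mld(X/Z\ni z)$ were treated by Chen \cite{Ch}.

Here we prove \eqref{main} for all $d$, over a base of any dimension, for two classes of contractions. The first consists of quotients of complete intersections by finite extensions of tori (Theorem~\ref{thA}). The second consists of contractions whose fibers in codimension one are hypersurfaces of degree $d+1$ in $\PP^{d+1}$, or smooth Fano hypersurfaces of any degree (Theorem~\ref{thB}). In the second class nothing is assumed about the remaining fibers, not even their dimension. It contains all conic bundles with canonical singularities, so we also obtain a new proof of Shokurov's conjecture. In both classes equality occurs for every $d$ (Example~\ref{sharp}). As an application, every automorphism of finite order of a smooth Fano complete intersection has a fixed point of age at most half the dimension (Corollary~\ref{aut}).

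We expect \eqref{main} to hold for every Fano contraction, but we do not prove this. Note also that \eqref{main} has content only when $\mld(X/Z\ni z)>d/2$, so it complements \cite{Bi} and does not reprove it.

The proofs use neither the minimal model program nor the canonical bundle formula. They rest on a quantitative form of the Tsen--Lang theorem, proved in Sect.~1. Counting equations in a space of arcs is the method of \cite{Mu}, \cite{EMY}; for hyperquotient singularities cf.~\cite{NS}. The count produces an alternating sum of fractional parts, of a kind familiar from hypergeometric equations \cite{CG}, \cite{SY}. The main point is that this sum can be lowered by $1/2$ for each dimension of the torus. When there are no equations the problem is combinatorial, and $d/2$ is the constant proposed for covering radii of lattice polytopes in \cite{GS}, \cite{CSS}. In Sect.~2 and~3 we apply the result of Sect.~1 to contractions.

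\subsection*{Notation}
Varieties are defined over $\CC$ unless another field is named. A \emph{contraction} is a projective surjective morphism of normal varieties with connected fibers. We write $a(F,X,B)$ for the log discrepancy of a prime divisor $F$ over $X$. For a point $z\in Z$ of positive codimension, $\mld(X/Z\ni z,B)$ is the infimum of $a(F,X,B)$ over all $F$ whose center maps onto $\overline{\{z\}}$. A projective variety is of \emph{Fano type} if it carries a klt pair with anti-ample log canonical divisor. We write $\{x\}$ for the fractional part and put $\ee(x)=\exp(2\pi ix)$. Other terminology follows \cite{KM}.

\section{Complete intersections over a discretely valued field}

\subsection{Valuations of forms}
\label{forms}
Let $L$ be a function field over an algebraically closed field of characteristic zero. A \emph{divisorial valuation} $v$ of $L$ is a positive rational multiple of $\ord_F$, where $F$ is a prime divisor on a smooth model. Expand a rational $p$-form $\eta$ in a basis of $\Omega^p(\log F)$ at the generic point of $F$, and let $v(\eta)$ be the least valuation of a coefficient. The same definition applies to $n$-canonical forms (cf.~\cite{MN}). We use the following standard facts.
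\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $v(\dlog\varphi)\ge0$ for $\varphi\in L^*$, and $v(\eta\wedge\eta')\ge v(\eta)+v(\eta')$.
\item $v(\eta)$ does not change when $v$ is extended to a finite extension of $L$.
\item If $v=\ord_F$ and $\sigma$ generates $\OOO_X(n(K_X+B))$ at the center of $F$, then $v(\sigma)=n\,a(F,X,B)$.
\item The restriction $v'$ of $v$ to a subfield $L'$ containing the constants is divisorial or trivial. Let $\sigma$ be an $n$-canonical form of $L'$ and let $\eta$ be a form of $L$ of degree $\operatorname{trdeg}L/L'$. Then the $n$-canonical form $\sigma\wedge\eta^n$ of $L$ satisfies
$$v(\sigma\wedge\eta^n)\ge v'(\sigma)+nv(\eta).$$
Here $v'(\sigma)=0$ if $v'$ is trivial.
\end{enumerate}
The inequality in (iv) follows from (i), since one can write $\sigma=\varphi\,(\bigwedge\dlog\varphi_i)^n$ with $v'(\varphi)=v'(\sigma)$.

\subsection{Notation}
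\label{not1}
Let $K$ be a function field over $\CC$, let $v_0$ be a divisorial valuation of $K$ with value group $\ZZ$, and let $t$ be a uniformizer. Let
$$R=K[y_1,\dots,y_N]/(g_1,\dots,g_c)$$
be geometrically integral of dimension $N-c$, with rational singularities. Denote by $L$ its field of fractions and by
$$\omega_g=\frac{dy_1\wedge\dots\wedge dy_N}{dg_1\wedge\dots\wedge dg_c}$$
the usual generator of the canonical module of $R$ over $K$. We call a divisorial valuation $v$ of $L$ \emph{unramified} if it extends $v_0$ and has value group $\ZZ$. We put
$$v(\omega_g):=v(\xi\wedge\omega_g)-v_0(\xi),$$
where $\xi$ is any nonzero form of top degree on $K$.

\begin{proposition}
\label{tsen}
Notation as in \ref{not1}. Assume that all $g_j$ have $v_0$-integral coefficients and vanish at the origin. Then there is an unramified valuation $v$ of $L$ such that $v(y_i)\ge0$ for all $i$ and $v(\omega_g)\le0$.
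\end{proposition}

\begin{proof}
If $c=0$, take the Gauss valuation. Let $c\ge1$. Choose a smooth affine model $S$ of $K$ on which $t$ and the coefficients of the $g_j$ are regular, and on which $S_0=\{t=0\}$ is a smooth prime divisor defining $v_0$. We may shrink $S$ around the generic point of $S_0$, and we choose $\xi$ so that $t\xi$ generates $\OOO_S(K_S)$.

Put $A=S\times\AAA^N$ and $I=(g_1,\dots,g_c)$. Take a log resolution of the ideal $tI$ which is an isomorphism outside its zero locus. Let $D_i$ be the components of the preimage of this locus, and put
$$e_i=a(D_i,A),\qquad n_i=\ord_{D_i}I,\qquad m_i=\ord_{D_i}t.$$
After shrinking $S$, every component of an intersection of some of the $D_i$ dominates either $S$ or $S_0$. We call $D_i$ \emph{horizontal} if $m_i=0$.

Consider the blow-up $A'$ of $I$ on $\AAA^N_K$. Its exceptional divisor is the Cartier divisor $\Spec R\times\PP^{c-1}$. It corresponds to a horizontal divisor, say $D_0$, with $e_0=c$ and $n_0=1$. The ring $R$ is Gorenstein with rational singularities, so $\Spec R$ is canonical. By inversion of adjunction \cite[5.50]{KM} the pair $(A',D_0)$ is plt. Its log discrepancy at a horizontal $D_i$ equals $e_i-cn_i$. Hence
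\begin{equation}
\label{plt}
e_i-cn_i>0\qquad\text{for all horizontal }D_i\ne D_0.
\end{equation}

Fix $l\gg0$ and consider the arcs on $A$ along which $t$ has order exactly $1$ and all $g_j$ have order $\ge l$. They form a cylinder, which is nonempty because it contains the arcs in $S\times\{0\}$ transversal to $S_0$. It is cut out by $1+cl$ equations in an open subset of a jet scheme of the smooth variety $A$. So its irreducible components have codimension $\le1+cl$.

By \cite[Theorem A]{ELM}, the arcs whose lifts to the resolution have given contact orders $\nu_i$ with the $D_i$ form a constructible cylinder, which is empty or has codimension $\sum\nu_ie_i$. The generic arc of one of our components has finite order along $tI$, so it lies in such a cylinder. We obtain integers $\nu_i\ge0$ such that the divisors $D_i$ with $\nu_i>0$ have a common point and
$$\sum\nu_im_i=1,\qquad\sum\nu_in_i\ge l,\qquad\sum\nu_ie_i\le1+cl.$$
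By the first relation exactly one non-horizontal divisor $D_k$ has $\nu_k>0$, and $\nu_k=m_k=1$. The other two give
$$(e_k-cn_k)+\sum_{D_i\ \text{horizontal}}\nu_i(e_i-cn_i)\le1.$$
In view of \eqref{plt} we have $e_k-cn_k\le1$, and the $\nu_i$ with $i\ne0$ are bounded independently of $l$. Since $\sum\nu_in_i\ge l\gg0$, we get $\nu_0>0$. Thus $D_0$ meets $D_k$.

Let $P$ be a component of $D_0\cap D_k$. It defines a valuation $v_P$ of
$$\CC(D_0)=L(u_2,\dots,u_c),\qquad u_j=g_j/g_1.$$
This valuation has value group $\ZZ$ and is non-negative on the $y_i$. It extends $v_0$, because $P$ dominates $S_0$ and $m_k=1$. The form
$$\frac{\xi\wedge dy_1\wedge\dots\wedge dy_N}{g_1\cdots g_c}$$
has a simple pole along $D_0$, with residue
$$\rho=\pm\,\xi\wedge\omega_g\wedge\dlog u_2\wedge\dots\wedge\dlog u_c.$$
Let $z_0$, $z_k$ be local equations of $D_0$, $D_k$ at the generic point of $P$. Each $g_j$ is $z_0z_k^{n_k}$ times a regular function which does not vanish identically on $D_0$. Therefore $\rho$ has order at most $e_k-2-cn_k\le-1$ along $P$, that is, $v_P(\rho)\le0$. Let $v$ be the restriction of $v_P$ to $L$. By \ref{forms} (iv) we have $v(\xi\wedge\omega_g)\le0=v_0(\xi)$.
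\end{proof}

\subsection{Gradings}
\label{not2}
Now assume in addition that $R$ is graded by a lattice $M$ of rank $r$, with $y_i$ of degree $a_i$ and $g_j$ homogeneous of degree $b_j$. We require that some linear function on $M$ be positive on all $a_i$, and that the degrees of the nonzero homogeneous elements of $R$ span $M_\QQ$. Then the $g_j$ vanish at the origin, and all $a_i$, $b_j$ are nonzero. For a subspace $U\subset M_\QQ$ put
$$\kappa(U)=\sum_{a_i\in U}a_i-\sum_{b_j\in U}b_j.$$
The form $\omega_g$ is homogeneous of degree $\kappa:=\kappa(M_\QQ)$.

\begin{lemma}
\label{flag}
There is a complete flag $0=U_0\subset U_1\subset\dots\subset U_r=M_\QQ$ such that $\kappa(U_k)\notin U_{k-1}$ for $1\le k\le r$.
\end{lemma}

\begin{proof}
We work over the algebraic closure $\bar K$. If some $g_j$ contains a linear term $y_i$, then $a_i=b_j$, and eliminating $y_i$ and $g_j$ does not change any $\kappa(U)$. So we may assume that there are no linear terms. Then all $y_i$ are nonzero in $R$, and the $a_i$ generate a strictly convex cone $C$ of dimension $r$, which contains the $b_j$. Choose a complete flag of faces $C_k$ of $C$ and let $U_k$ be the span of $C_k$.

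Let $R_k$ be the sum of the graded pieces of $R$ with degrees in $C_k$. Since $C_k$ is a face,
$$R_k=\bar K[y_i\mid a_i\in C_k]\,/\,(g_j\mid b_j\in C_k).$$
This is a complete intersection, because part of a homogeneous regular sequence is regular. It is a direct summand of $R$, so it has rational singularities by Boutot's theorem \cite{Bo}. Thus $\Spec R_k$ is canonical. Its canonical module is generated by a form $\omega_k$ of degree $\kappa(U_k)$.

Let $\lambda$ be an integral linear function which vanishes on $C_{k-1}$ and is positive on $C_k\setminus C_{k-1}$. It defines a nontrivial grading of $R_k$ by non-negative integers. The field of fractions is $L_0(u)$, where $L_0$ is the field of elements of degree zero and $u$ is homogeneous of positive degree. The order with respect to the grading is a multiple $v_\lambda$ of the $u$-adic valuation, and it has a center on $\Spec R_k$. By homogeneity $\omega_k=u^j\omega_0\wedge\dlog u$, where $\omega_0$ is a top form of $L_0$. So $\langle\kappa(U_k),\lambda\rangle=v_\lambda(\omega_k)$, which is positive by \ref{forms} (iii). Hence $\kappa(U_k)\notin U_{k-1}$.
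\end{proof}

\begin{lemma}
\label{saw}
For any real numbers $p_i$, $q_j$ and any $\epsilon>0$ there is $w\in M_\QQ^*$ such that
$$\sum_{i=1}^N\{p_i+\langle a_i,w\rangle\}-\sum_{j=1}^c\{q_j+\langle b_j,w\rangle\}<\frac{N-c-r}2+\epsilon.$$
\end{lemma}

\begin{proof}
Put $\psi(x)=\{x\}-\frac12$. For the flag of Lemma~\ref{flag} let
$$\Phi_k(w)=\sum_{a_i\in U_k}\psi(p_i+\langle a_i,w\rangle)-\sum_{b_j\in U_k}\psi(q_j+\langle b_j,w\rangle).$$
We show by induction on $k$ that, for every $\epsilon>0$, the inequality $\Phi_k<-k/2+\epsilon$ holds on a nonempty open subset of $M^*_\RR$. The case $k=r$ is the lemma, and $\Phi_0=0$. It is enough to find one point where the inequality holds and none of the arguments of $\psi$ is an integer.

Let $w_0$ be such a point for $\Phi_{k-1}$ and $\epsilon/2$. Take $\lambda\in M^*$ vanishing on $U_{k-1}$ but not on $U_k$. On the line $w_0+x\lambda$ the function $\Phi_{k-1}$ is constant. Put
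$$\phi(x)=(\Phi_k-\Phi_{k-1})(w_0+x\lambda).$$
Each term of $\phi$ has the form $\pm\psi(nx+\mathrm{const})$ with a nonzero integer $n$. So $\phi$ has mean zero on $[0,1]$. Moreover, $\phi(x)\equiv hx+h_0\pmod\ZZ$, where $h=\langle\kappa(U_k),\lambda\rangle$ is a nonzero integer by Lemma~\ref{flag}. Therefore
$$\phi(x)-\psi(hx+h_0+\tfrac12)$$
is an integer-valued step function with mean zero. If it is negative on some interval, then $\phi<-\frac12$ there. Otherwise it vanishes outside a finite subset of $[0,1]$, and then $\phi<-\frac12+\frac\epsilon2$ on some interval. In both cases a general $x$ in this interval gives the required point.
\end{proof}

For $\alpha\in\QQ^N$ and $g=\sum c_\nu y^\nu$ put $\ord_\alpha g=\min_\nu(v_0(c_\nu)+\langle\nu,\alpha\rangle)$. We can now state the main result of this section.

\begin{theorem}
\label{local}
Notation as in \ref{not1} and \ref{not2}. Let $\alpha\in\QQ^N$ and $\beta\in\QQ^c$ satisfy $\ord_\alpha g_j\ge\beta_j$ for all $j$. Then for every $\epsilon>0$ there are $w\in M^*_\QQ$ and an unramified valuation $v$ of $L$ such that $v(y_i)\ge\alpha_i+\langle a_i,w\rangle$ for all $i$ and
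$$v(\omega_g)<\sum\alpha_i-\sum\beta_j+\langle\kappa,w\rangle+\frac{N-c-r}2+\epsilon.$$
\end{theorem}

\begin{proof}
For $w\in M^*_\QQ$ put $\alpha_i'=\lceil\alpha_i+\langle a_i,w\rangle\rceil$ and $\beta_j'=\lceil\beta_j+\langle b_j,w\rangle\rceil$. By homogeneity $\ord_{\alpha'}g_j\ge\beta_j+\langle b_j,w\rangle$. The left side is an integer, so it is at least $\beta_j'$. Hence the equations $t^{-\beta_j'}g_j$ have integral coefficients in the variables $t^{-\alpha_i'}y_i$. Proposition~\ref{tsen} gives an unramified $v$ with
$$v(y_i)\ge\alpha_i',\qquad v(\omega_g)\le\sum\alpha_i'-\sum\beta_j'.$$
Since $\lceil x\rceil=x+\{-x\}$, it remains to choose $-w$ by Lemma~\ref{saw} with $p_i=-\alpha_i$ and $q_j=-\beta_j$.
\end{proof}

\section{Contractions of complete intersection type}

\subsection{Notation}
\label{not3}
From now on $f\colon X\to Z$ is a contraction of relative dimension $d\ge1$ whose geometric generic fiber is of Fano type. We assume that $K_Z$ is $\QQ$-Cartier. We fix an effective $\QQ$-divisor $B$ on $X$ such that $-(K_X+B)$ is $\QQ$-Cartier and $f$-semiample. Our aim is the following property.
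\begin{itemize}
\item[$(*)$] For every prime divisor $E$ over $Z$ there is a prime divisor $F$ over $X$ such that $\ord_F$ restricts to $\ord_E$ on $\CC(Z)$ and
$$a(F,X,B)\le a(E,Z)+d/2.$$
\end{itemize}
Clearly $(*)$ implies that
$$\mld(Z\ni z)\ge\mld(X/Z\ni z,B)-d/2$$
for every point $z$ of positive codimension. In particular it implies \eqref{main}.

To prove $(*)$ we fix $E$, put $v_0=\ord_E$, and replace $Z$ by a small affine neighborhood of the generic point of the center of $E$. Take a sufficiently divisible even $n$ and a generator $\xi$ of $\OOO_Z(nK_Z)$. Choose $n$-canonical forms $\sigma_1,\dots,\sigma_p$ on $X$ with $\ddiv\sigma_l=-nB-H_l$, where the $H_l$ are effective Cartier divisors with no common point. By \ref{forms} (iii), for $v'=\ord_F$ we have
$$v_0(\xi)=n\,a(E,Z),\qquad\max_l v'(\sigma_l)=n\,a(F,X,B).$$
Both numbers are integers. So it suffices to find a divisorial valuation $v'$ of $\CC(X)$ with value group $\ZZ$ which extends $v_0$ and satisfies
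\begin{equation}
\label{goal}
v'(\sigma_l)<v_0(\xi)+\frac{nd}2+1\qquad\text{for all }l.
\end{equation}

\begin{definition}
\label{citype}
We say that $f$ is of \emph{complete intersection type} if, locally on $Z$, the following data exist:
\begin{itemize}
\item a linear algebraic group $\Gamma$ whose identity component is a torus $T$;
\item a normal affine variety $Z'$ with an action of $\Gamma/T$ such that $Z'/\Gamma=Z$;
\item finite-dimensional $\Gamma$-modules $V$, $W$ and an equivariant morphism $s\colon Z'\times V\to W$ whose zero scheme $Y$ is a normal variety of codimension $\dim W$.
\end{itemize}
They must satisfy two conditions.
\begin{enumerate}
\renewcommand\labelenumi{(\alph{enumi})}
\item Outside a closed subset of codimension $\ge2$, the variety $Y$ is a principal $\Gamma$-bundle over an open subset of $X$, compatibly with the maps to $Z$.
\item Some one-parameter subgroup of $T$ has only positive weights on $V$.
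\end{enumerate}
\end{definition}

For instance, let $D$ be an $f$-ample $\QQ$-Cartier Weil divisor such that the graded algebra $\bigoplus_{j\ge0}f_*\OOO_X(jD)$ is a complete intersection over $\OOO_Z$. Then $f$ is of complete intersection type, with $\Gamma=\CC^*$ and $Z'=Z$. Larger tori allow complete intersections in toric bundles. Disconnected groups allow quotients by finite groups acting on the base, which is how the conic bundles over singular bases in \cite[\S2]{Pr} are constructed. We do not assume that $f$ is equidimensional.

Let $r=\dim T$. Choose rational $T$-eigenfunctions $u_1,\dots,u_r$ on $Y$ whose weights form a basis of the character lattice, and put $\eta=\bigwedge\dlog u_i$. For an $n$-canonical form $\sigma$ on $X$, the form $\sigma\wedge\eta^n$ is $T$-invariant. By (a), its divisor on $Y$ is the pull-back of $\ddiv\sigma$.

\begin{lemma}
\label{rational}
Notation as in \ref{not3} and \ref{citype}. The geometric generic fiber $\bar Y$ of $Y\to Z'$ is integral of dimension $d+r$ and has rational singularities.
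\end{lemma}

\begin{proof}
We work over the algebraic closure of $\CC(Z)$. The fiber $\bar Y$ is a normal complete intersection of dimension $d+r$. It is connected by (b), so it is integral. Its canonical sheaf is generated by $\omega_s$. Let $\bar X$ be the geometric generic fiber of $f$.

Let $v$ be the valuation of an exceptional divisor on a $T$-equivariant resolution of $\bar Y$. Its center is $T$-invariant, so $v(u)>0$ for some nonzero regular $T$-eigenfunction $u$. The divisor of $u$ is $T$-invariant and hence does not dominate $\bar X$. Since $\bar X$ is of Fano type, there is a klt pair $(\bar X,\Delta)$ with $m(K_{\bar X}+\Delta)\sim0$ for some $m>0$, such that the support of $\Delta$ contains the image of this divisor.

Let $\sigma$ be an $m$-canonical form with divisor $-m\Delta$, and write $\omega_s^m=h\,\sigma\wedge\eta^m$. The divisor of $h$ is the pull-back of $m\Delta$. So $h$ is regular and $u$ divides a power of $h$, which gives $v(h)>0$. Also $v(\sigma\wedge\eta^m)\ge0$ by \ref{forms} (iv), because $(\bar X,\Delta)$ is klt. Thus $v(\omega_s)>0$. This shows that $\bar Y$ is klt, so its singularities are rational \cite[5.22]{KM}.
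\end{proof}

\begin{theorem}
\label{thA}
Notation as in \ref{not3}. If $f$ is of complete intersection type, then $(*)$ holds.
\end{theorem}

\begin{proof}
Define functions $h_l$ on $Y$ by
\begin{equation}
\label{defh}
\xi\wedge\omega_s^n=h_l\,\sigma_l\wedge\eta^n.
\end{equation}
We claim that they are regular. The scheme $Y$ is cut out by as many equations as its codimension. So at a smooth point of $Y$ the variety $Z'\times V$ is smooth, and the components of $s$ are part of a coordinate system. The pull-back of $\xi$ is regular on the smooth locus of $Z'$. Hence the left side of \eqref{defh} has no poles in codimension one. The form $\sigma_l\wedge\eta^n$ has no zeros in codimension one, and $Y$ is normal. This proves the claim.

\emph{Descent to an unramified field.} Extend $v_0$ to the Galois extension $\CC(Z')$ of $\CC(Z)$. The inertia group is cyclic, say of order $m_0$. On its fixed field $K$ the valuation $v_0$ has value group $\ZZ$. There are a uniformizer $\tau_0$ of $\CC(Z')$ and a generator of the inertia group which multiplies $\tau_0$ by $\ee(1/m_0)$. Then $t=\tau_0^{m_0}$ is a uniformizer of $K$.

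Every component of $\Gamma$ contains an element of finite order. So we may choose $\gamma\in\Gamma$ of finite order $m$ such that $\gamma^*$ is this generator on $\CC(Z')$. Adjoin $t^{1/m}$ with $(t^{1/m})^{m/m_0}=\tau_0$, and extend $\gamma^*$ by $\gamma^*t^{1/m}=\ee(1/m)t^{1/m}$. Now $\gamma^*$ generates the Galois group of $K(t^{1/m})$ over $K$.

Let $T_0$ be the identity component of the centralizer of $\gamma$ in $T$, let $M$ be its character lattice, and let $r_0=\dim T_0$. The product of the $\gamma$-conjugates of the subgroup in (b) lies in $T_0$ and has positive weights on $V$. Choose coordinates $x_i$ on $V$ and components $s_j$ of $s$ which are eigenfunctions of $T_0$, of weights $a_i$ and $b_j$, and which satisfy
$$\gamma^*x_i=\ee(-\alpha_i)x_i,\qquad\gamma^*s_j=\ee(-\beta_j)s_j,\qquad\alpha_i,\beta_j\in\tfrac1m\ZZ.$$
The elements $y_i=t^{\alpha_i}x_i$ and $g_j=t^{\beta_j}s_j$ are $\gamma$-invariant, so $g_j\in K[y]$. The coefficients of $s_j$ are regular on $Z'$, and hence $v_0$-integral. This means that $\ord_\alpha g_j\ge\beta_j$.

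By Lemma~\ref{rational} the algebra $K[y]/(g)$, graded by $M$, satisfies the assumptions of \ref{not1} and \ref{not2}. Let $L$ be its field of fractions. Then $L(t^{1/m})$ contains $\CC(Y)$, and $L$ is its subfield of $\gamma$-invariants. In particular $\CC(X)\subset L$.

Apply Theorem~\ref{local} with $\epsilon=1/n$, and extend the resulting unramified valuation $v$ to $L(t^{1/m})$. In terms of $x$ and $s$ we obtain
\begin{equation}
\label{est}
v(x_i)\ge\langle a_i,w\rangle,\qquad
v(\omega_s)<\langle\kappa,w\rangle+\frac{d+r-r_0}2+\frac1n.
\end{equation}
The function $h_l$ is represented by a polynomial in the $x_i$ of $T_0$-weight $n\kappa$, with coefficients regular on $Z'$. Therefore
\begin{equation}
\label{esth}
v(h_l)\ge n\langle\kappa,w\rangle.
\end{equation}

\emph{The contribution of $T/T_0$.} Consider the $\CC$-span of the forms $\dlog u$, where $u$ runs over all rational $T$-eigenfunctions on $Y$. Restriction to the $T$-orbits maps it onto $(\operatorname{Lie}T)^*$, and this map is $\gamma$-equivariant. Since $\gamma$ has finite order, there are forms $\eta_1,\dots,\eta_r$ in the span which map to a basis and satisfy $\gamma^*\eta_k=\ee(\delta_k)\eta_k$ with $0\le\delta_k<1$. After rescaling $\eta_1$ we may replace $\eta$ in \eqref{defh} by $\bigwedge\eta_k$.

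The form $t^{-\delta_k}\eta_k$ is invariant, so it is defined over $L$, and $v(\eta_k)\in\delta_k+\ZZ$. Also $v(\eta_k)\ge0$ by \ref{forms} (i). Hence $v(\eta_k)\ge\delta_k$. The action of $\gamma$ on $\operatorname{Lie}T$ is defined over $\ZZ$ and its fixed subspace has dimension $r_0$. So the $r-r_0$ nonzero $\delta_k$ are permuted by $\delta\mapsto1-\delta$, and
\begin{equation}
\label{esteta}
v\Bigl(\bigwedge\eta_k\Bigr)\ge\sum\delta_k=\frac{r-r_0}2.
\end{equation}

Let $v'$ be the restriction of $v$ to $\CC(X)\subset L$. It extends $v_0$ and has value group $\ZZ$. By \eqref{defh} and \ref{forms} (iv),
$$v'(\sigma_l)\le v_0(\xi)+nv(\omega_s)-v(h_l)-nv\Bigl(\bigwedge\eta_k\Bigr).$$
Together with \eqref{est}, \eqref{esth} and \eqref{esteta} this gives \eqref{goal}.
\end{proof}

\section{Families of hypersurfaces in codimension one}
In this section $X$ has no given equations over the center of $E$. We produce coordinates along $E$ by invariant theory, using the fact that a function on $Z$ which is regular in codimension one is regular.

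Let $\OOO$ be the strict henselization of the valuation ring of $v_0$, let $\KKK$ be its field of fractions, and let $t\in\CC(Z)$ be a uniformizer. The residue field $\Bbbk$ is algebraically closed, and we fix a lifting $\CC\subset\Bbbk\subset\OOO$. The algebraic closure of $\KKK$ is the union of the fields $\KKK(t^{1/m})$, and the Brauer group of $\KKK$ is trivial. For $\alpha\in\QQ^N$ write $t^\alpha=\operatorname{diag}(t^{\alpha_1},\dots,t^{\alpha_N})$.

The next lemma is a form of semistable reduction in geometric invariant theory (cf.~\cite{BIS}). We prove the version that we need.

\begin{lemma}
\label{git}
Let $U$ be a finite-dimensional rational $\GL_N$-module and let $\varphi\in U\otimes\KKK$. Assume that $J(\varphi)\in\OOO$ for every invariant polynomial $J$ on $U$. Then there are $g\in\GL_N(\KKK)$ and $\alpha\in\QQ^N$ such that $t^\alpha g\varphi$ has integral coordinates.
\end{lemma}

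\begin{proof}
Let $\nu(g,\alpha)$ be the least valuation of a coordinate of $t^\alpha g\varphi$, and suppose that it is always negative. We have
$$\nu(g,\alpha)=\min_\chi\,(\nu_\chi+\langle\chi,\alpha\rangle),$$
where $\chi$ runs over the weights occurring in $g\varphi$ and the $\nu_\chi$ are integers. By linear programming duality, for fixed $g$ the maximum over $\alpha$ is attained at a rational point, and its denominator is bounded in terms of the weights of $U$. So the function attains its maximum $\nu<0$ at some pair $(g,\alpha)$. We may assume that $g=1$.

Let $\psi\in U\otimes\Bbbk$ be the reduction of $t^{-\nu}t^\alpha\varphi$. Since $\nu<0$, all homogeneous invariants of positive degree vanish at $\psi$. The weights occurring in $\psi$ satisfy $\langle\chi,\alpha\rangle\equiv\nu\pmod\ZZ$, so $\gamma=\operatorname{diag}(\ee(\alpha_i))$ preserves the line $\Bbbk\psi$.

By Kempf's theorem \cite[\S3]{Ke} there is a parabolic subgroup which contains the stabilizer of this line, and each maximal torus of which contains a one-parameter subgroup driving $\psi$ to zero. Thus some such subgroup $\lambda$ commutes with $\gamma$. Choose $u\in\GL_N(\Bbbk)$ commuting with $\gamma$ such that $u\lambda u^{-1}$ is diagonal, with exponents $\delta\in\ZZ^N$.

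We have $u_{ij}=0$ unless $\alpha_i-\alpha_j\in\ZZ$. So $g=t^{-\alpha}ut^\alpha$ lies in $\GL_N(\KKK)$. The vector $t^{-\nu}t^\alpha g\varphi$ is integral, and its reduction $u\psi$ has only positive $\delta$-weights. Hence $\nu(g,\alpha+\epsilon\delta)>\nu$ for small rational $\epsilon>0$, a contradiction.
\end{proof}

Let $s$ and $h$ be forms of positive degrees $k$ and $e$ in $d+2$ variables. Denote by $\mathcal R(s,h)$ the resultant
$$\Res(s,\ h+q,\ \ell_1,\dots,\ell_d),$$
considered as a polynomial in the coefficients of a form $q$ of degree $e$ and of linear forms $\ell_i$. It depends only on $s$ and on $h$ modulo $s$. It is homogeneous of degree $e$ in $s$.

\begin{lemma}
\label{res}
Let $(\Omega,v)$ be an algebraically closed valued field. Let $\mu$ be the least valuation of a coefficient of $s$, and assume that $\mathcal R(s,h)$ has integral coefficients. Then every nonzero $x\in\Omega^{d+2}$ with $s(x)=0$ satisfies
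$$v(h(x))\ge e\,(\min_iv(x_i)-\mu).$$
\end{lemma}

\begin{proof}
We may assume that $\min v(x_i)=0$. Divide $s$ by an element of valuation $\mu$ to obtain a primitive integral form $s_0$. The coefficients of $\mathcal R(s_0,h)$ have valuation $\ge-e\mu$.

Choose an integral vector $x'$ such that $s_0(x')$ is a unit. The reductions of $x$ and $x'$ are linearly independent, so $x$, $x'$ extend to a basis of the lattice of integral vectors. Let $z,z',\ell_1,\dots,\ell_d$ be the dual basis. The roots $\lambda_1=0,\lambda_2,\dots,\lambda_k$ of $s_0(x+\lambda x')$ are integral. Put $P_j=x+\lambda_jx'$.

Take $q=cz^e$, where $c$ is a unit with general residue. For these $q$ and $\ell_i$ the value of $\mathcal R(s_0,h)$ is a unit times $\prod(h(P_j)+c)$. Therefore
$$-e\mu\le\sum_j\min\bigl(0,v(h(P_j))\bigr)\le v(h(P_1)),$$
and $P_1=x$.
\end{proof}

\begin{theorem}
\label{thB}
Notation as in \ref{not3}. Assume that, outside a closed subset of codimension $\ge2$ in $Z$, the contraction $f$ is \'etale locally one of the following:
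\begin{enumerate}
\renewcommand\labelenumi{{\rm(\roman{enumi})}}
\item a flat family of hypersurfaces of degree $d+1$ in $\PP^{d+1}$;
\item a family of smooth hypersurfaces of degree $k$ in $\PP^{d+1}$, where $2\le k\le d+1$;
\item a $\PP^d$-bundle.
\end{enumerate}
Then $(*)$ holds.
\end{theorem}

\begin{proof}
\emph{Cases {\rm(i)} and {\rm(ii)}.} Put $N=d+2$, let $k$ be the degree, and let $\iota=N-k$. In case (i) we have $\iota=1$.

By a \emph{presentation} we mean a choice of homogeneous coordinates $y$ and of an equation $s$ for the geometric generic fiber $\bar X$. The affine cone $\{s=0\}$ is normal, and the proof of Lemma~\ref{rational} shows that it has rational singularities. Formula \eqref{defh} with $\eta=\dlog y_1$ defines regular functions $h_l$ on this cone. They are forms of degree $\iota n$ modulo $s$. To the presentation we attach the vector
$$\varphi=\bigl(s,\ \mathcal R(s,h_1),\dots,\mathcal R(s,h_p)\bigr).$$
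In case (ii) we add the inverse $\Disc(s)^{-1}$ of the discriminant as one more coordinate.

A substitution $y=Ay'$ gives a new presentation with equation
$$s'(y')=s(Ay')/\det A.$$
Then $\omega_{s'}=\omega_s$, so $h_l'(y')=h_l(Ay')$. Resultants and discriminants are invariant up to powers of $\det A$. Hence $\varphi$ transforms as a vector of a fixed rational $\GL_N$-module $U$.

Any two presentations differ by such a substitution over the algebraic closure of $\CC(Z)$. Indeed, the Picard group of a variety of Fano type has no torsion, so $\OOO_{\bar X}(1)$ is determined by $\OOO_{\bar X}(\iota)\simeq\OOO_{\bar X}(-K_{\bar X})$. The coordinates are a basis of its sections. Finally, scalar substitutions rescale $s$ arbitrarily, because $\iota\ne0$.

Let $J$ be an invariant polynomial on $U$. The value $J(\varphi)$ does not depend on the presentation. So it is Galois invariant and lies in $\CC(Z)$. Over the strict henselization $\OOO_D$ of $Z$ at a point of codimension one, $X$ is a hypersurface with a primitive integral equation $s$. The quotients $\xi/\sigma_l$ are regular sections of $\omega_{X/Z}^{-n}=\OOO(\iota n)$. Since $H^1(\PP^{d+1}_{\OOO_D},\OOO(j))=0$ for all $j$, the $h_l$ are represented by integral forms. In case (ii) the discriminant is a unit. Thus $\varphi$ is integral over $\OOO_D$ for this presentation. It follows that $J(\varphi)$ is regular in codimension one, and so it is regular on $Z$. In particular $v_0(J(\varphi))\ge0$.

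The class of $\OOO_{\bar X}(1)$ is Galois invariant and the Brauer group of $\KKK$ is trivial. So there is a presentation over $\KKK$. By Lemma~\ref{git} we can choose it, together with $\alpha\in\QQ^N$, so that $\varphi$ becomes integral after the substitution $y_i=t^{\alpha_i}x_i$. Let $\mu\ge0$ be the least valuation of a coefficient of the equation in the coordinates $x$. Then
$$\ord_\alpha s=\sum\alpha_i+\mu.$$
In case (ii) the inverse of the discriminant is integral as well, which forces $\mu=0$.

The presentation $(y,s)$ is defined over a finite extension $K\subset\KKK$ of $\CC(Z)$. On $K$ the valuation $v_0$ has value group $\ZZ$. Apply Theorem~\ref{local} to $K[y]/(s)$ with the standard grading, with $\beta=\sum\alpha_i+\mu$ and $\epsilon=1/n$. We get an unramified valuation $v$ and $w\in\QQ$ such that
$$v(x_i)\ge w,\qquad v(\omega_s)<-\mu+\iota w+\frac d2+\frac1n.$$
Here $v$ is extended to an algebraic closure. Lemma~\ref{res} gives $v(h_l)\ge\iota n(w-\mu)$. Let $v'$ be the restriction of $v$ to $\CC(X)$. It extends $v_0$ and has value group $\ZZ$. By \eqref{defh} and \ref{forms} (iv),
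\begin{equation}
\label{err}
v'(\sigma_l)\le v_0(\xi)+nv(\omega_s)-v(h_l)<v_0(\xi)+\frac{nd}2+1+n(\iota-1)\mu.
\end{equation}
The last term vanishes in both cases, and \eqref{goal} follows.

\emph{Case {\rm(iii)}.} Now $N=d+1$ and there is no equation, so $\omega_s$ is replaced by $\omega=dy_1\wedge\dots\wedge dy_N$. The $h_l$ are forms of degree $Nn$ which transform by $h_l'(y')=h_l(Ay')/(\det A)^n$. Take $\varphi=(h_1,\dots,h_p)$. As above, its invariants are regular on $Z$. Lemma~\ref{git} gives coordinates over $\KKK$ and $\alpha\in\QQ^N$ with $\ord_\alpha h_l\ge n\sum\alpha_i$. Theorem~\ref{local} with $c=0$ gives $v$ and $w$ such that
$$v(h_l)\ge n\Bigl(\sum\alpha_i+Nw\Bigr),\qquad v(\omega)<\sum\alpha_i+Nw+\frac d2+\frac1n.$$
Again \eqref{goal} follows.
\end{proof}

For $d=1$ we recover Shokurov's conjecture.

\begin{corollary}[\cite{HJL}]
Let $f\colon X\to Z$ be a Fano contraction of relative dimension one. If $X$ is canonical and $K_Z$ is $\QQ$-Cartier, then $Z$ is $\frac12$-lc.
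\end{corollary}

\begin{proof}
Outside a subset of codimension two in $Z$, the base is smooth, $f$ is flat and $X$ is Gorenstein. There $-K_X$ embeds $X$ as a family of plane conics (cf.~\cite[Proposition 1.3]{Pr}, \cite[Corollary 1.3]{Ro}). Apply Theorem~\ref{thB}~(i).
\end{proof}

\subsection{Construction}
\label{constr}
Let $P$ be a smooth projective variety of dimension $d$ with an automorphism $g$ of order $m\ge2$. If the differential of $g$ at a fixed point has eigenvalues $\ee(\theta_i)$ with $0\le\theta_i<1$, the \emph{age} of this point is $\sum\theta_i$. Let $\age(g)$ be the least age of a fixed point, or $\infty$ if there is none. Let $g$ act on $\CC^q$ as the scalar $\ee(1/m)$, where $q>md$, and consider
$$f\colon X=(P\times\CC^q)/\langle g\rangle\longrightarrow Z=\CC^q/\langle g\rangle\ni o.$$
Both actions are free in codimension one. The formula for discrepancies of cyclic quotients \cite[\S4]{Re} gives
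$$\mld(Z\ni o)=\frac qm,\qquad\mld(X/Z\ni o)=\min_{1\le j\le m}\Bigl(\frac{jq}m+\age(g^j)\Bigr).$$
So the difference $\mld(X/Z\ni o)-\mld(Z\ni o)$ equals $\age(g)$ if $g$ has a fixed point, and exceeds $d$ otherwise.

\begin{corollary}
\label{aut}
Let $P$ be a smooth Fano variety of dimension $d$ which is a complete intersection in a projective space, or whose Cox ring is a complete intersection. Then every automorphism $g$ of finite order of $P$ has a fixed point of age at most $d/2$.
\end{corollary}

\begin{proof}
We may assume that $g\ne1$. Let $R$ be the homogeneous coordinate ring or the Cox ring, respectively, and let $T$ be the torus which defines its grading. In the first case $g$ preserves $\OOO_P(1)$, since $\operatorname{Pic}P$ has no torsion. In both cases the automorphisms of $\Spec R$ which normalize $T$ and induce powers of $g$ form an extension $\Gamma$ of $\langle g\rangle$ by $T$ (see \cite[\S4.2.4]{ADHL} for Cox rings). This group is reductive. So minimal systems of generators and relations of $R$ can be chosen to span $\Gamma$-modules. Then the contraction of \ref{constr} is of complete intersection type, with $Z'=\CC^q$ and $Y=\CC^q\times\Spec R$. Apply Theorem~\ref{thA}.
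\end{proof}

\begin{example}
\label{sharp}
Let $P=\PP^d$ and let $g$ multiply $x_j$ by $\ee(j/(d+1))$ for $0\le j\le d$. Every fixed point has age $d/2$, so \ref{constr} gives equality in \eqref{main}. For $d=1$ the fibers are conics.

For $d\ge2$ take also the smooth hypersurface
$$P=\{x_0^{d+1}+\dots+x_d^{d+1}+x_0y^d=0\}\subset\PP^{d+1}.$$
Let $g$ act on the $x_j$ as before and multiply $y$ by $\ee(1/d)$. The only fixed point is $(0:\dots:0:1)$, and its age is
$$\sum_{j=1}^d\Bigl\{\frac j{d+1}-\frac1d\Bigr\}=\frac d2.$$
Thus, for every $d$, the constant $d/2$ is optimal in Theorem~\ref{thA} and in each case of Theorem~\ref{thB}.
\end{example}

\begin{example}
The assumption that the generic fiber is of Fano type cannot be dropped. Put $N=d+2$ and consider the smooth Calabi--Yau hypersurface
$$P=\Bigl\{\sum_{j\in\ZZ/N}x_j^{N-1}x_{j+1}=0\Bigr\}\subset\PP^{d+1},\qquad g\colon x_j\mapsto\ee(j/N)x_j.$$
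The fixed points are the coordinate points. Each has tangent weights $2/N,\dots,(N-1)/N$. The contraction of \ref{constr} satisfies Definition~\ref{citype} and has $K_X\sim_\QQ0$. However, the minimal log discrepancy drops by
$$\frac{d+1}2-\frac1{d+2}>\frac d2.$$
\end{example}

\subsection{Final remark}
The complete intersection hypothesis enters through the count of equations in Proposition~\ref{tsen} and the sum of fractional parts which this count produces. We know no substitute for it on a general Fano variety. There is also a gap for hypersurfaces of index $\iota\ge2$ with singular fibers in codimension one, where our argument leaves the error term $(\iota-1)\mu$ of \eqref{err}. By \ref{constr}, a first test of \eqref{main} in general is whether Corollary~\ref{aut} holds for every Fano manifold.

\begin{thebibliography}{ADHL}
\bibitem[AB]{AB} V.~Alexeev, A.~Borisov, \emph{On the log discrepancies in toric Mori contractions}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3687--3694.
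\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge Univ. Press, 2015.
\bibitem[BIS]{BIS} D.~Bejleri, G.~Inchiostro, M.~Satriano, \emph{Root stack valuative criterion for good moduli spaces}, preprint, 2025.
\bibitem[Bi]{Bi} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.
\bibitem[Bo]{Bo} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.
\bibitem[Ch]{Ch} B.~Chen, \emph{Optimal bound for singularities on Fano type fibrations of relative dimension one}, arXiv:2210.08469.
\bibitem[CSS]{CSS} G.~Codenotti, F.~Santos, M.~Schymura, \emph{The covering radius and a discrete surface area for non-hollow simplices}, arXiv:1903.02866.
\bibitem[CG]{CG} A.~Corti, V.~Golyshev, \emph{Hypergeometric equations and weighted projective spaces}, arXiv:math/0607016.
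\bibitem[ELM]{ELM} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.
\bibitem[EMY]{EMY} L.~Ein, M.~Musta\c{t}\u{a}, T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.
\bibitem[GS]{GS} B.~Gonz\'alez Merino, M.~Schymura, \emph{On densities of lattice arrangements intersecting every $i$-dimensional affine subspace}, Discrete Comput. Geom. \textbf{58} (2017), 663--685.
\bibitem[HJL]{HJL} J.~Han, C.~Jiang, Y.~Luo, \emph{Shokurov's conjecture on conic bundles with canonical singularities}, Forum Math. Sigma \textbf{10} (2022); arXiv:2104.15072.
\bibitem[Isk]{Isk} V.~A.~Iskovskikh, \emph{On a rationality criterion for conic bundles}, Mat. Sb. \textbf{187} (1996), no.~7, 75--92.
\bibitem[Ke]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.
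\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[MP]{MP} S.~Mori, Yu.~Prokhorov, \emph{On $\QQ$-conic bundles}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 315--369.
\bibitem[Mu]{Mu} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.
\bibitem[MN]{MN} M.~Musta\c{t}\u{a}, J.~Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015), 365--404.
\bibitem[NS]{NS} Y.~Nakamura, K.~Shibata, \emph{Inversion of adjunction for quotient singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.
\bibitem[Pr]{Pr} Yu.~G.~Prokhorov, \emph{Mori conic bundles with a reduced log terminal boundary}, arXiv preprint, February 1998.
\bibitem[Re]{Re} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46} (1987), part 1, 345--414.
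\bibitem[Ro]{Ro} E.~A.~Romano, \emph{On flatness of conic fibrations over singular bases}, arXiv:2612.38841.
\bibitem[SY]{SY} C.~Sabbah, J.-D.~Yu, \emph{Irregular Hodge numbers of confluent hypergeometric differential equations}, \'Epijournal G\'eom. Alg\'ebrique \textbf{3} (2019), Art.~7.
\end{thebibliography}

\end{document}
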